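# Symmetric actions of orders on definite lattices and the conjecture of Estes and Guralnick

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local-global principle, with a polynomial threshold, for actions of a totally real order on a positive definite lattice by self-adjoint endomorphisms, when all multiplicities are at least three. The proof combines effective equidistribution of semisimple adelic periods with a description of the intermediate groups in terms of suborders.

We apply this to minimal polynomials of symmetric integer matrices. The conjecture of Estes and Guralnick is known to fail in every degree $d\ge 6$. We show that it holds for every polynomial whose roots are sufficiently far apart in terms of the degree. We also show that in each prime degree it has only finitely many irreducible counterexamples up to translation.

## 1. Introduction

The minimal polynomial of a real symmetric matrix has distinct real roots. Arithmetic converses to this fact have a long history. Over $\mathbb Q$ they were obtained by Krakowski [Kr] and Bender [Be]. Over $\mathbb Z$, Estes [Es] proved that every totally real algebraic integer is an eigenvalue of a symmetric integer matrix. Estes and Guralnick [EG] then conjectured that every monic $f\in\mathbb Z[x]$ with distinct real roots is the *minimal polynomial* of a symmetric integer matrix, and they proved this in degree at most $4$.

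The conjecture is false. Dobrowolski [Do] showed that an irreducible minimal polynomial of degree $d$ has discriminant at least $d^d$, and that there are totally real polynomials violating this bound. McKee [Mc] found counterexamples of degree $6$, and McKee and Yatsyna [MY] showed that there are counterexamples in every degree $d\geq 6$. All of these examples have crowded roots: the discriminant, the span or the trace is unusually small. This leaves the question of whether crowding is the only obstruction. We know of no general positive result in any degree $d\ge5$.

The question concerns classes in a genus. A symmetric matrix annihilated by $f$ is an action of $\mathbb Z[x]/(f)$ on the standard lattice $\mathbb Z^N$ by self-adjoint endomorphisms. Trace forms provide actions on *some* positive definite unimodular lattice, but give no control over which one.

A similar difficulty arises for representations of one definite form by another. Ellenberg and Venkatesh [EV] overcame it by showing that adelic orbits of stabilizer groups equidistribute. General theorems on such orbits are due to Gorodnik and Oh [GO] and, with a rate in the case of maximal subgroups, to Einsiedler, Margulis, Mohammadi and Venkatesh [EMMV]. Our stabilizers are in general not maximal. We rely on the theorem of Einsiedler, Lindenstrauss, Mohammadi and Wieser [ELMW], which gives a rate without a maximality or splitting hypothesis. For integer matrices with a given characteristic polynomial and no symmetry condition, the use of dynamics goes back to Eskin, Mozes and Shah [EMS].

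### 1.1. Actions of orders on lattices

A *lattice* $L$ is a free $\mathbb Z$-module of finite rank $N$ with a positive definite integral symmetric bilinear form. We put $V=L\otimes\mathbb Q$.

A *totally real order* $\mathcal O$ is an order in a finite product $K$ of totally real number fields. For $x\in K$ let $\|x\|=\max_\sigma|\sigma(x)|$, where $\sigma$ runs over the homomorphisms $K\to\mathbb R$. If $\mathcal O\ne\mathbb Z$, its *minimum* is
$$m(\mathcal O)=\min\{\|x\|:x\in\mathcal O\setminus\mathbb Z\}.$$

An *action* of $\mathcal O$ on $L$ is a unital ring homomorphism $\iota:\mathcal O\to\operatorname{End}(L)$ whose image consists of self-adjoint maps. It extends to $K$ and gives an orthogonal decomposition $V\otimes\mathbb R=\bigoplus_\sigma V_\sigma$ into eigenspaces. The numbers $r_\sigma=\dim V_\sigma$ are the *multiplicities* of $\iota$. The action is *optimal* if
$$\{x\in K:\iota(x)L\subset L\}=\mathcal O.$$

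**Theorem 1.1.** *For every $N$ there exists $A>0$ with the following property. Let $L$ be a lattice of rank $N$ and let $\mathcal O\neq\mathbb Z$ be a totally real order. Suppose that $\mathcal O$ acts optimally, with all multiplicities at least $3$, on some lattice in the spinor genus of $L$, and that*
$$m(\mathcal O)\ge(2\det L)^A.$$
*Then $\mathcal O$ acts optimally on $L$ with the same multiplicities.*

The eigenspaces of these actions equidistribute at a polynomial rate; see Theorem 4.1.

When the minimum is small, the obstruction is carried by a suborder of bounded discriminant. An action $\iota_0$ of an order $\mathcal O_0\subset K_0$ on $L$ makes $V$ a quadratic space over $K_0$. We call the translates of $L$ under the finite adelic points of the spin group of this space the *spin translates* of $(L,\iota_0)$; see §3.1.

**Theorem 1.2.** *For every $N$ there exists $A>0$ with the following property. Let $L$ be a lattice of rank $N$, let $\mathcal O$ be a totally real order, and fix multiplicities $r_\sigma\ge3$ with sum $N$. There is a subalgebra $K_0\subset K$ such that $\mathcal O_0=\mathcal O\cap K_0$ has discriminant at most $(2\det L)^A$ and the following are equivalent.*

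1. *$\mathcal O$ acts optimally on $L$ with multiplicities $r_\sigma$.*
2. *Some action $\iota_0$ of $\mathcal O_0$ on $L$ extends to an optimal action of $\mathcal O$, with multiplicities $r_\sigma$, on a spin translate of $(L,\iota_0)$.*

For a given $L$, only finitely many pairs $(\mathcal O_0,\iota_0)$ occur.

### 1.2. Minimal polynomials of symmetric matrices

**Theorem 1.3.** *For every $d\ge2$ there exists $C>0$ with the following property. Let $f\in\mathbb Z[x]$ be monic of degree $d$ with distinct real roots. Assume one of the following.*

* **(a)** *Any two roots of $f$ are at distance at least $C$.*
* **(b)** *$f$ is irreducible, $\operatorname{disc}f\ge C$, and every field strictly between $\mathbb Q$ and $\mathbb Q[x]/(f)$ has discriminant at least $C$.*

*Then there is a symmetric integer matrix of size $4d$ with minimal polynomial $f$ and characteristic polynomial $f^4$.*

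Part (b) is a converse to Dobrowolski's bound. Its condition on subfields is empty when $d$ is prime or when $f$ has Galois group $S_d$. In general the condition cannot be removed; see Remark 2.3.

**Corollary 1.4.** *In each prime degree, the conjecture of Estes and Guralnick has only finitely many irreducible counterexamples up to the substitutions $x\mapsto x+k$ with $k\in\mathbb Z$. In each degree $d\geq 2$ there is a finite set of number fields different from $\mathbb Q$ such that the field defined by any irreducible counterexample contains one of them.*

We have not computed $C$. In particular, the corollary gives finiteness in degree $5$, but does not decide whether a quintic counterexample exists.

Other orders and other lattices can be treated in the same way.

**Corollary 1.5.** *A totally real order of rank $d\geq2$ whose minimum is sufficiently large in terms of $d$ is isomorphic to a ring of symmetric integer matrices of size $8d$. An order of sufficiently large minimum in a totally real field of degree $2$, $3$ or $6$ acts optimally on every even unimodular lattice of rank $24$, including the Leech lattice.*

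### 1.3. Real multiplication

For quaternionic Hermitian lattices, multiplicity one suffices. Write $\mathcal O^\vee$ for the dual of $\mathcal O$ under the trace form. The order is *Gorenstein* if $\mathcal O^\vee\otimes\mathbb Z_p$ is a principal $\mathcal O\otimes\mathbb Z_p$-module for every prime $p$. Maximal orders are Gorenstein.

**Theorem 1.6.** *Let $p$ be a prime and $d\ge2$. Let $\mathcal O$ be a Gorenstein order in a totally real field of degree $d$, with $m(\mathcal O)$ sufficiently large in terms of $p$ and $d$. Then every principally polarized superspecial abelian variety $\mathcal A$ of dimension $d$ over $\overline{\mathbb F}_p$ admits an embedding $\mathcal O\to\operatorname{End}(\mathcal A)$ whose image is fixed pointwise by the Rosati involution.*

This is an analogue of the surjectivity of reduction from CM elliptic curves of large discriminant to supersingular ones [EOY, Mi]. A different application of semisimple equidistribution to supersingular curves appears in [Ph].

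## 2. Symmetric integer matrices

In this section we deduce Theorem 1.3 and its corollaries from Theorem 1.1. We bound the minimum in §2.1 and construct actions on the relevant genera in §2.2. A subscript $p$ denotes completion at $p$.

### 2.1. The minimum of a monogenic order

**Lemma 2.1.** *Let $f$ be as in Theorem 1.3 and let $\mathcal O=\mathbb Z[x]/(f)$. In case (a) we have $2m(\mathcal O)\ge C$. In case (b) we have $(2m(\mathcal O))^{d(d-1)}\ge C$.*

*Proof.* Let $\theta_1,\dots,\theta_d$ be the roots of $f$, and let $\beta\in\mathcal O\setminus\mathbb Z$ be the class of $P\in\mathbb Z[x]$.

The numbers
$$q_{ij}=\frac{P(\theta_i)-P(\theta_j)}{\theta_i-\theta_j}\qquad(i\ne j)$$
are algebraic integers, and they are not all zero because $\beta\notin\mathbb Z$. The Galois group permutes the non-zero ones, so their product is a non-zero integer. Hence $|q_{ij}|\ge1$ for some pair. For this pair $|\theta_i-\theta_j|\le2\|\beta\|$, which proves the first claim.

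In case (b), the discriminant of $\mathbb Z[\beta]$ is at most $(2\|\beta\|)^{d(d-1)}$. If $\beta$ generates $\mathbb Q[x]/(f)$, this discriminant is at least $\operatorname{disc}f$. Otherwise it is at least the discriminant of the intermediate field $\mathbb Q(\beta)$. In both cases it is at least $C$. ∎

### 2.2. Actions on unimodular genera

Unimodular lattices of the same rank and parity form one genus [CS, Ch. 15]. In rank at least $3$ this genus is a single spinor genus, since the local spinor norm groups contain all units [OM, §§92, 93, 102]. It therefore suffices to find an action on any unimodular lattice of the correct rank and parity. As in [Be, EG], we use trace forms.

**Proposition 2.2.** *Let $\mathcal O\subset K$ be a totally real order of rank $d$.*

1. *If $\mathcal O$ is Gorenstein, it acts optimally, with all multiplicities $4$, on an odd unimodular lattice.*
2. *Let $r>0$. Suppose that $8\mid r$, or that $4\mid r$ and $K$ is a field of even degree. Then $\mathcal O$ acts optimally, with all multiplicities $r$, on an even unimodular lattice and on an odd one.*

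*Proof.* (1) Let $\mathbb H$ be the algebra of rational Hamilton quaternions. Equip $V=K\otimes\mathbb H=K^4$ with the positive definite form $\operatorname{Tr}_{K/\mathbb Q}(\sum x_iy_i)$. For each $p$ choose a generator $\delta_p$ of $\mathcal O_p^\vee$, taking $\delta_p=1$ for almost all $p$.

Every element of a $p$-adic field is a sum of four squares. So there is $b_p\in K_p\otimes\mathbb H$ of norm $\delta_p$, and we take $b_p=1$ when $\delta_p=1$. Let $M\subset V$ be the $\mathbb Z$-module with completions $M_p=b_p\mathcal O_p^4$. Left multiplication by $b_p$ identifies $M_p$ with
$$\Big(\mathcal O_p^4,\ \operatorname{Tr}\big(\delta_p\textstyle\sum x_iy_i\big)\Big).$$
This module is self-dual and free over $\mathcal O_p$. Hence $M$ is unimodular and the action of $\mathcal O$ on it is optimal.

It remains to choose $\delta_2$ so that $M$ is odd. Let $e$ be a primitive idempotent of $\mathcal O_2$, so that $e\mathcal O_2$ is a local ring. By self-duality, $\operatorname{Tr}(\delta_2x)$ is odd for some $x\in e\mathcal O_2$. A local ring is generated additively by its units, so we may take $x$ to be a unit $u$ of $e\mathcal O_2$. Replace $\delta_2$ by $(u+1-e)\delta_2$. Then $(e,0,0,0)$ has odd norm.

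(2) There is a totally positive definite symmetric $K$-bilinear form $b$ on $V=K^r$ which is hyperbolic at every finite place. If $8\mid r$, take the sum of $r$ squares. Otherwise take $r/4$ copies of the norm form of the quaternion algebra over $K$ ramified exactly at the real places. Equip $V$ with $\operatorname{Tr}b$.

The module $\mathcal O_p^r$ is self-dual for all $p$ outside a finite set, which we take to contain $2$. At each prime in this set, write $V_p$ as an orthogonal sum of $r/2$ hyperbolic planes. In each plane take $\mathcal O_p\oplus\mathcal O_p^\vee$ with the form $\operatorname{Tr}(xy'+x'y)$. These local modules define an even unimodular lattice on which $\mathcal O$ acts optimally.

To obtain an odd lattice, change the choice in one plane at $p=2$. Let $R$ be the maximal order of $K_2$. As in (1), choose a generator $\delta$ of $R^\vee$ such that $\operatorname{Tr}(\delta e)$ is odd for some idempotent $e$. The form $\langle\delta,-\delta\rangle$ is hyperbolic over $K_2$, and its trace makes $R^2$ self-dual and odd. Since $r\ge4$, another plane is left unchanged, so the action is still optimal. ∎

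### 2.3. Proof of Theorem 1.3 and its corollaries

The order $\mathcal O=\mathbb Z[x]/(f)$ is Gorenstein, because $\mathcal O^\vee=f'(x)^{-1}\mathcal O$. By Proposition 2.2(1), it acts optimally with multiplicities $4$ on a lattice in the spinor genus of $\mathbb Z^{4d}$. If $C$ is large, Lemma 2.1 and Theorem 1.1 give such an action $\iota$ on $\mathbb Z^{4d}$ itself. The matrix $\iota(x)$ is symmetric and has each root of $f$ as an eigenvalue of multiplicity $4$. This proves Theorem 1.3.

Up to translation, only finitely many monic integer polynomials have a given degree and a given non-zero discriminant [Gy]. Only finitely many number fields have bounded discriminant. Corollary 1.4 therefore follows from case (b).

Corollary 1.5 follows from Theorem 1.1 and Proposition 2.2(2). Take $r=8$ for the first claim, and $(d,r)=(2,12),(3,8),(6,4)$ for the second. ∎

**Remark 2.3.** Let $f_0$ be an irreducible counterexample to the conjecture and put $f(x)=f_0(x^2-k)$. For large $k$, the roots of $f$ are real and distinct. By Hilbert's irreducibility theorem, $f$ is irreducible for infinitely many such $k$. If a symmetric integer matrix $T$ had minimal polynomial $f$, then $T^2-k$ would have minimal polynomial $f_0$.

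These polynomials are not translates of one another, so their discriminants are unbounded. Thus the condition on subfields in Theorem 1.3(b) cannot be dropped. By Proposition 2.2(1), the order $\mathbb Z[x]/(f_0)$ also shows that Theorem 1.1 needs a hypothesis on the minimum.

**Remark 2.4.** The exponent $4$ in Theorem 1.3 cannot be replaced by an odd number $r$. Let $q\equiv3\pmod4$ be prime. A symmetric rational matrix with characteristic polynomial $(x^2-q)^r$ gives a rational equivalence between $I_{2r}$ and $qI_{2r}$, and these forms have different Hasse invariants at $q$. We do not know whether the exponent $2$ suffices. The stabilizer is then a torus, and our method does not apply.

## 3. Notation and preliminaries

The symbol $\star$ stands for a positive exponent depending only on $N$, which may change from one occurrence to the next. Implied constants also depend only on $N$. We write $\mathbb A=\mathbb R\times\mathbb A_f$ for the adeles of $\mathbb Q$.

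### 3.1. The group attached to an action

Let $\iota:K\to\operatorname{End}(V)$ be a unital homomorphism with self-adjoint image and with all multiplicities at least $3$. There is a unique symmetric $K$-bilinear form $b$ on $V$ with $(v,w)=\operatorname{Tr}b(v,w)$, and it is totally positive definite. Write $K=\prod K_j$ as a product of fields and decompose $V=\bigoplus V_j$ accordingly. Set
$$\mathbf H_\iota=\prod_j\operatorname{Res}_{K_j/\mathbb Q}\operatorname{Spin}(V_j,b).$$

This group is semisimple and simply connected. Its real points form a compact group, so it is $\mathbb Q$-anisotropic. Its natural representation $\rho$ on $V$ has finite central kernel, commutes with $\iota(K)$, and satisfies
$$\rho(\mathbf H_\iota(\mathbb R))=\prod_\sigma\operatorname{SO}(V_\sigma).$$

For $g\in\operatorname{GL}(V)(\mathbb A_f)$, let $gL\subset V$ be the module with completions $g_pL_p$. The spin translates of $(L,\iota)$ are the lattices $gL$ with $g\in\rho(\mathbf H_\iota(\mathbb A_f))$. When $K=\mathbb Q$, every lattice in the spinor genus of $L$ is isometric to a spin translate.

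### 3.2. Reduced bases

By Minkowski reduction, a lattice $L$ has a basis whose Gram matrix has entries $\ll\det L$. We call such a basis *reduced*. The eigenvalues of its Gram matrix lie between $(2\det L)^{-\star}$ and $(2\det L)^\star$.

A non-zero element $a$ of a totally real order satisfies $\|a\|\ge1$. By Minkowski's second theorem, an order of rank $d\le N$ therefore contains $d$ linearly independent elements with $\|a\|\ll(\operatorname{disc}\mathcal O)^{1/2}$. Conversely, if it contains $d$ linearly independent elements with $\|a\|\le T$, then $\operatorname{disc}\mathcal O\le(dT^2)^d$ by Hadamard's inequality.

### 3.3. Equidistribution of adelic periods

Let $\mathbf G$ and $\mathbf H$ be simply connected, semisimple, anisotropic $\mathbb Q$-groups. Suppose given $\mathbb Q$-homomorphisms from each to $\operatorname{SL}_N$ with finite central kernel, both denoted by $\rho$, such that $\rho(\mathbf H)\subsetneq\rho(\mathbf G)$. Put
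$$\mathcal G=\rho(\mathbf G(\mathbb A))=\mathcal G_\infty\times\mathcal G_f,\qquad \mathcal K=\mathcal G_f\cap\operatorname{SL}_N(\widehat{\mathbb Z}),\qquad \Lambda=\mathcal G\cap\operatorname{SL}_N(\mathbb Q).$$
Let $X=\Lambda\backslash\mathcal G$. For $g\in\mathcal G$, let $Y\subset X$ be the image of $\rho(\mathbf H(\mathbb A))g$. Both spaces carry invariant probability measures. Let $\nu$ be the Haar measure on $\mathcal G$ that induces the measure on $X$.

For a $\mathbb Q$-subgroup $\mathbf M<\operatorname{SL}_N$, let $v_{\mathbf M}$ be the exterior product of a rational basis of its Lie algebra. Using the maximum norm at each place $w$ and the adjoint action, define
$$\operatorname{cpl}(X)=\prod_w\|v_{\rho(\mathbf G)}\|_w,\qquad \operatorname{mcpl}(Y)=\min_{\mathbf M}\prod_w\|g_w^{-1}.v_{\mathbf M}\|_w .$$
The minimum is taken over semisimple $\mathbb Q$-groups $\mathbf M$ with $\rho(\mathbf H)\subset\mathbf M\subsetneq\rho(\mathbf G)$.

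**Theorem 3.1** ([ELMW, Theorem 1.1 and Proposition 3.1]). *If $F$ is a $\mathcal K$-invariant function on $X$ which is $C^1$ along $\mathcal G_\infty$, then*
$$\Big|\int_YF-\int_XF\Big|\ll\operatorname{cpl}(X)^\star\operatorname{mcpl}(Y)^{-\star}\|F\|_{C^1}.$$
*Moreover, $\nu(\mathcal G_\infty\mathcal K)\gg\operatorname{cpl}(X)^{-\star}$.*

The $C^1$-norm is taken with respect to the standard inner product on real $N\times N$ matrices. The second statement is a consequence of the bound $\operatorname{vol}(X)\ll\operatorname{cpl}(X)^\star$ proved in [ELMW]. There $\operatorname{vol}(X)^{-1}$ is defined as the $\nu$-measure of a subset of $\mathcal G_\infty\mathcal K$.

## 4. Outline of the proof

### 4.1. Standing assumptions

Until §6.3 we fix the following data.

* A lattice $L$ of rank $N$, identified with $\mathbb Z^N$ by a reduced basis.
* A totally real order $\mathcal O\subset K$, a subalgebra $K_0\subsetneq K$, and the order $\mathcal O_0=\mathcal O\cap K_0$.
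* Integers $r_\sigma\ge3$, one for each $\sigma:K\to\mathbb R$.
* An action $\iota_0$ of $\mathcal O_0$ on $L$ whose multiplicity at $\tau$ is the sum of the $r_\sigma$ with $\sigma|_{K_0}=\tau$.

We take $\mathbf G=\mathbf H_{\iota_0}$ in §3.3, and set
$$\Delta=2\det L\cdot\operatorname{disc}\mathcal O_0,\qquad m=\min\{\|x\|:x\in\mathcal O\setminus\mathcal O_0\}.$$

A pair $(\iota,g)$ is *admissible* if $g\in\mathcal G_f$ and $\iota$ is an optimal action of $\mathcal O$ on $gL$ which extends $\iota_0$ and has multiplicities $r_\sigma$. Let $\mathcal E$ be the set of $\iota$ for which $(\iota,1)$ is admissible. This set is finite, since $\iota(x)$ has operator norm $\|x\|$.

Let $\mathcal F$ be the manifold of orthogonal decompositions $V\otimes\mathbb R=\bigoplus W_\sigma$ in which $\dim W_\sigma=r_\sigma$ and $W_\sigma$ lies in the $\sigma|_{K_0}$-eigenspace of $\iota_0$. The compact group $\mathcal G_\infty$ acts transitively on $\mathcal F$. We give $\mathcal F$ its invariant probability measure, and the metric induced by the Hilbert–Schmidt norm of the Euclidean space $V\otimes\mathbb R$. The eigenspaces of an admissible $\iota$ define a point $\omega(\iota)\in\mathcal F$.

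### 4.2. A relative statement

Theorems 1.1 and 1.2 both follow from the next result.

**Theorem 4.1.** *There exists $A_0>0$, depending only on $N$, with the following property. If an admissible pair exists and $m\ge\Delta^{A_0}$, then $\mathcal E$ is non-empty. Moreover, for every $\varphi\in C^1(\mathcal F)$,*
$$\Big|\frac1{\#\mathcal E}\sum_{\iota\in\mathcal E}\varphi(\omega(\iota))-\int_{\mathcal F}\varphi\Big|\le\Delta^\star m^{-\star}\|\varphi\|_{C^1}.$$

### 4.3. Strategy

We follow the scheme used for representations of quadratic forms in [EV] and [ELMW, §2]. If $\mathcal O$ acts optimally on $gL$ through $\iota$, then it does so on every translate of $gL$ by $\mathbf H_\iota(\mathbb A_f)$. We show that one of these translates is isometric to $L$.

By Theorem 3.1, this can fail only if there is an intermediate group of small complexity. In §5 we show that every intermediate group is the connected centralizer of a subalgebra of $K$. Small complexity then forces a small element of $\mathcal O\setminus\mathcal O_0$.

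## 5. Intermediate groups

For a complex vector space $U$ with a non-degenerate symmetric or alternating form, let $\mathfrak s(U)$ be the Lie algebra of the isometry group. The alternating case is needed only for Theorem 1.6.

**Lemma 5.1.** *Let $U=U_1\oplus\dots\oplus U_d$ be an orthogonal decomposition. Assume $\dim U_i\ge3$ for all $i$ in the symmetric case, and $\dim U_i\ge2$ for all $i$ in the alternating case. Let $\mathfrak m\subset\mathfrak s(U)$ be a Lie subalgebra containing $\mathfrak h=\bigoplus_i\mathfrak s(U_i)$. Then there is a partition of $\{1,\dots,d\}$ into blocks $I$ such that*
$$\mathfrak m=\bigoplus_I\mathfrak s(U_I),\qquad U_I=\bigoplus_{i\in I}U_i.$$
*The commutant of $\mathfrak m$ in $\operatorname{End}(U)$ consists of the maps that are scalar on each $U_I$.*

*Proof.* We have $\mathfrak s(U)=\mathfrak h\oplus\bigoplus_{i<j}\mathfrak s_{ij}$. Here $\mathfrak s_{ij}\cong\operatorname{Hom}(U_i,U_j)$ consists of the elements that map $U_i$ and $U_j$ into each other and vanish on the other summands.

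The dimension assumption makes $U_i$ a non-trivial irreducible $\mathfrak s(U_i)$-module. So each $\mathfrak s_{ij}$ is an irreducible $\mathfrak h$-module. These modules are pairwise non-isomorphic, because $\mathfrak s(U_k)$ acts non-trivially on $\mathfrak s_{ij}$ exactly when $k\in\{i,j\}$. Hence $\mathfrak m$ is the sum of $\mathfrak h$ and some of the $\mathfrak s_{ij}$.

For distinct $i,j,k$, the bracket $\mathfrak s_{ij}\times\mathfrak s_{jk}\to\mathfrak s_{ik}$ is composition up to sign, and so is non-zero. Thus the condition "$i=j$ or $\mathfrak s_{ij}\subset\mathfrak m$" defines an equivalence relation, which gives the partition.

Finally, the $U_I$ are irreducible and pairwise non-isomorphic $\mathfrak m$-modules. The last claim follows from Schur's lemma. ∎

For an admissible pair $(\iota,g)$, let $Y$ be the period of §3.3 attached to $\mathbf H=\mathbf H_\iota$ and to $g$, with $g_\infty=1$. Note that $\rho(\mathbf H)\subsetneq\rho(\mathbf G)$, since $\iota$ extends $\iota_0$ and $K_0\ne K$.

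**Proposition 5.2.** *We have $\operatorname{cpl}(X)\le\Delta^\star$ and $\operatorname{mcpl}(Y)\ge\Delta^{-\star}m^\star$.*

*Proof.* Let $S$ be the Gram matrix of $L$, and let $a_1,\dots,a_k\in\mathcal O_0$ be a basis of $K_0$ as in §3.2. The Lie algebra $\mathfrak g$ of $\rho(\mathbf G)$ is defined by the equations
$$Z^tS+SZ=0,\qquad[Z,\iota_0(a_i)]=0\quad(1\le i\le k).$$
Their coefficients are integers of size at most $\Delta^\star$. The first bound follows from Cramer's rule.

For the second bound, let $\mathbf M$ attain the minimum in the definition of $\operatorname{mcpl}(Y)$, and let $\mathfrak m\subsetneq\mathfrak g$ be its Lie algebra.

*Step 1: the commutant of $\mathfrak m$.* Apply Lemma 5.1 to $U=V\otimes\mathbb C$ and the eigenspaces of $\iota$. The commutant of $\mathfrak m$ lies in $\iota(K)\otimes\mathbb C$ and is defined over $\mathbb Q$. Its rational points therefore form $\iota(K_1)$ for a subalgebra $K_1$ with $K_0\subset K_1\subset K$.

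If $K_1=K_0$, the blocks of the partition are the fibres of $\sigma\mapsto\sigma|_{K_0}$, and then $\mathfrak m=\mathfrak g$. So $K_1\ne K_0$.

*Step 2: a small basis of $\mathfrak m$.* Put $L'=gL$. Take $v_{\mathbf M}$ to be the exterior product of a $\mathbb Z$-basis of $\mathfrak m\cap\operatorname{End}(L')$. Then $g_p^{-1}.v_{\mathbf M}$ is a primitive integral vector for every $p$, so
$$\operatorname{mcpl}(Y)=\|v_{\mathbf M}\|_\infty.$$

The lattice $L'$ is integral and has the same determinant as $L$. Let $\gamma\in\operatorname{GL}_N(\mathbb Q)$ be the matrix whose columns form a reduced basis of $L'$. Both $S$ and $\gamma^tS\gamma$ have eigenvalues between $\Delta^{-\star}$ and $\Delta^\star$. Hence the real norms of $\gamma$ and $\gamma^{-1}$ are at most $\Delta^\star$.

It follows that the integer matrices in $\mathfrak m'=\gamma^{-1}\mathfrak m\gamma$ have covolume at most $T=\Delta^\star\operatorname{mcpl}(Y)$. A non-zero integer matrix has norm at least $1$. By Minkowski's second theorem, $\mathfrak m'$ is therefore spanned by integer matrices of norm $\ll T$.

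*Step 3: a small element of $\mathcal O$.* By Cramer's rule, the commutant $\gamma^{-1}\iota(K_1)\gamma$ of $\mathfrak m'$ is spanned by integer matrices of norm $\ll T^\star$. By Step 1, one of them has the form $\gamma^{-1}\iota(x)\gamma$ with $x\notin K_0$.

Integrality of this matrix means that $\iota(x)L'\subset L'$. Since the action is optimal, $x\in\mathcal O$. The numbers $\sigma(x)$ are the eigenvalues of the matrix, so
$$m\le\|x\|\ll T^\star.$$
As $\Delta\ge2$, the implied constant can be absorbed into a power of $\Delta$. This gives the second bound. ∎

## 6. Proof of the main theorems

### 6.1. Existence of actions

We begin the proof of Theorem 4.1. Let $(\iota,g)$ be admissible and put $\mathcal U=\mathcal G_\infty\mathcal K$. For $\varphi\in C^1(\mathcal F)$ define a function on $X$ by
$$F_\varphi(\Lambda y)=\sum_{\lambda\in\Lambda}\mathbf 1_{\mathcal U}(\lambda y)\,\varphi\big(\lambda y_\infty\,\omega(\iota)\big).$$

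This function is $\mathcal K$-invariant. The number of non-zero terms is at most the order of $\Lambda\cap\mathcal U$. That group is a finite subgroup of $\operatorname{SL}_N(\mathbb Z)$, so its order is $\ll1$. By §3.2, the standard norm and the Hilbert–Schmidt norm on $\mathfrak g\otimes\mathbb R$ agree up to a factor $\Delta^\star$. Hence $\|F_\varphi\|_{C^1}\le\Delta^\star\|\varphi\|_{C^1}$. Unfolding gives
$$\int_XF_\varphi=\nu(\mathcal U)\int_{\mathcal F}\varphi.$$

Write $J(\varphi)=\int_YF_\varphi$. Both parts of Theorem 3.1, together with Proposition 5.2, give
$$\Big|\frac{J(\varphi)}{\nu(\mathcal U)}-\int_{\mathcal F}\varphi\Big|\le\Delta^\star m^{-\star}\|\varphi\|_{C^1}.$$
Choose $A_0$ so that $m\ge\Delta^{A_0}$ makes the factor $\Delta^\star m^{-\star}$ at most $1/2$. Then $J(1)\ge\nu(\mathcal U)/2>0$, and
$$\Big|\frac{J(\varphi)}{J(1)}-\int_{\mathcal F}\varphi\Big|\le\Delta^\star m^{-\star}\|\varphi\|_{C^1}.\tag{6.1}$$

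We now interpret $J$. Put $\mathcal H_\iota=\rho(\mathbf H_\iota(\mathbb A))$. Suppose that $\lambda\in\Lambda$ contributes to $F_\varphi(\Lambda hg)$ for some $h\in\mathcal H_\iota$. Then $\lambda h_fgL=L$.

Since $h_f$ commutes with $\iota(K)$, the action $\iota$ is optimal on $h_fgL$. Also, $\lambda$ is a rational isometry commuting with $\iota_0(K_0)$. Therefore $\lambda\iota\lambda^{-1}\in\mathcal E$. As $h_\infty$ fixes $\omega(\iota)$, the contribution of $\lambda$ is $\varphi(\omega(\lambda\iota\lambda^{-1}))$. Thus
$$J(\varphi)=\sum_{\iota'\in\mathcal E}w(\iota')\,\varphi(\omega(\iota'))\tag{6.2}$$
with weights $w(\iota')\ge0$ that do not depend on $\varphi$. Since $J(1)>0$, the set $\mathcal E$ is non-empty.

### 6.2. The weights

Now take $\iota\in\mathcal E$ and $g=1$. Let $\Lambda_\iota$ be the centralizer of $\iota(K)$ in $\Lambda$. Its elements are isometries of the $K$-bilinear form $b$, so they normalize $\mathcal H_\iota$. Thus $\mathcal S_\iota=\Lambda_\iota\mathcal H_\iota$ is a group, in which $\mathcal H_\iota$ has countable index.

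Take the Haar measure on $\mathcal H_\iota$ that induces the probability measure on $Y$. Extend it by left translation to a left-invariant measure $\eta$ on $\mathcal S_\iota$. Unfolding over $\Lambda_\iota$ gives
$$w(\lambda\iota\lambda^{-1})=\eta(\mathcal S_\iota\cap\lambda^{-1}\mathcal U)\qquad(\lambda\in\Lambda).$$

The set on the right is either empty or a left coset of $\mathcal S_\iota\cap\mathcal U$. So $w$ is a positive constant on
$$\mathcal E_\iota=\{\lambda\iota\lambda^{-1}:\lambda\in\Lambda\cap\mathcal U\mathcal S_\iota\},$$
and vanishes elsewhere. By (6.1) and (6.2), the estimate of Theorem 4.1 holds for the average over $\mathcal E_\iota$.

The sets $\mathcal E_\iota$ partition $\mathcal E$. Indeed, $\iota\in\mathcal E_\iota$. If $\iota'=\lambda\iota\lambda^{-1}$ with $\lambda\in\Lambda\cap\mathcal U\mathcal S_\iota$, then $\mathcal S_{\iota'}=\lambda\mathcal S_\iota\lambda^{-1}$. Hence
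$$\mathcal U\mathcal S_{\iota'}\lambda=\mathcal U\lambda\mathcal S_\iota=\mathcal U\mathcal S_\iota,$$
which shows that $\mathcal E_{\iota'}=\mathcal E_\iota$.

The average over $\mathcal E$ is therefore a convex combination of the averages over the sets $\mathcal E_\iota$. This proves Theorem 4.1. ∎

### 6.3. Proof of Theorems 1.1 and 1.2

For Theorem 1.1, take $K_0=\mathbb Q$. The given lattice in the spinor genus is isometric to a spin translate of $L$. Transporting the action by this isometry gives an admissible pair, and Theorem 4.1 applies.

For Theorem 1.2, we construct subalgebras $\mathbb Q=K^{(0)}\subsetneq K^{(1)}\subsetneq\cdots$ of $K$. Put
$$\mathcal O^{(j)}=\mathcal O\cap K^{(j)},\qquad\Delta_j=2\det L\cdot\operatorname{disc}\mathcal O^{(j)}.$$
If there is $x\in\mathcal O\setminus\mathcal O^{(j)}$ with $\|x\|<\Delta_j^{A_0}$, set $K^{(j+1)}=K^{(j)}[x]$. Otherwise stop.

Let $a_i\in\mathcal O^{(j)}$ be a basis of $K^{(j)}$ as in §3.2. The elements $a_ix^k$ with $0\le k<N$ lie in $\mathcal O^{(j+1)}$ and span $K^{(j+1)}$. By §3.2 again, $\Delta_{j+1}\le\Delta_j^\star$. The process stops after fewer than $N$ steps. Let $K_0$ be the last algebra. Then $\operatorname{disc}\mathcal O_0\le(2\det L)^\star$.

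Statement (1) implies (2) by restriction. Conversely, assume (2).

* If $K_0\ne K$, then $m\ge\Delta^{A_0}$ by construction, and Theorem 4.1 gives (1).
* If $K_0=K$, then $\iota_0$ is optimal on a spin translate $gL$. Since $g$ commutes with $\iota_0(K)$, the action is also optimal on $L$. ∎

### 6.4. The quaternionic case

We finally prove Theorem 1.6. Constants may now depend on $p$ and $d$. Let $B$ be the quaternion algebra over $\mathbb Q$ ramified at $p$ and $\infty$, and let $R\subset B$ be a maximal order. We use two standard facts.

* The ring $\operatorname{End}(\mathcal A)$ with its Rosati involution is isomorphic to $\operatorname{End}_R(L)$ with the adjoint involution. Here $L=R^d$ carries a positive definite self-dual Hermitian form [IKO].
* Any two self-dual positive definite Hermitian $R$-lattices of rank $d$ are isometric over $\mathbb Q$ and over every $\mathbb Z_\ell$. They fall into finitely many isometry classes [Sh].

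We may therefore fix $L$. The reduced trace of its form makes it a lattice of rank $N=4d$. Let $\mathbf G$ be the isometry group of the Hermitian space $V=L\otimes\mathbb Q$. It is a simply connected form of $\operatorname{Sp}_{2d}$ whose real points form a compact group.

*An action on the genus.* Equip the right $B$-module $K\otimes B$ with the positive definite Hermitian form $(\operatorname{Tr}_{K/\mathbb Q}\otimes1)(\bar xy)$. For each prime $\ell$, choose a generator $\delta_\ell$ of $\mathcal O_\ell^\vee$ and an element $b_\ell\in K_\ell\otimes B$ of reduced norm $\delta_\ell$. Take both equal to $1$ for almost all $\ell$.

The modules $b_\ell(\mathcal O_\ell\otimes R)$ are the completions of an $R$-lattice on which $\mathcal O$ acts optimally. If $(e_i)$ is a basis of $\mathcal O_\ell$, the Gram matrix of the basis $(b_\ell e_i)$ is
$$(\operatorname{Tr}(\delta_\ell e_ie_j))\in\operatorname{GL}_d(\mathbb Z_\ell).$$
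So the lattice is self-dual. By the second fact, we obtain $g\in\mathcal G_f$ and an optimal $R$-linear self-adjoint action $\iota$ of $\mathcal O$ on $gL$.

*Complexity.* The centralizer of $\iota(K)$ in $\mathbf G$ is
$$\mathbf H=\operatorname{Res}_{K/\mathbb Q}\operatorname{SL}_1(K\otimes B),$$
which is semisimple, simply connected and anisotropic. We have $\operatorname{End}_B(V)\otimes\mathbb C=\operatorname{End}(U)$ for a symplectic space $U$ of dimension $2d$. The eigenspaces $U_\sigma$ of $K$ are mutually orthogonal planes, and $\mathbf H(\mathbb C)=\prod_\sigma\operatorname{Sp}(U_\sigma)$.

By Lemma 5.1, the commutant in $\operatorname{End}_B(V)$ of a proper intermediate Lie algebra is $\iota(K_1)$ for a subfield $K_1\ne\mathbb Q$. Steps 2 and 3 of Proposition 5.2 now apply with one change: in Step 3 we add the equations expressing commutation with a fixed $\mathbb Z$-basis of $R$. In a reduced basis of $gL$, these equations have bounded integer coefficients. Hence $\operatorname{mcpl}(Y)\gg m(\mathcal O)^\star$.

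*Conclusion.* When $m(\mathcal O)$ is large, Theorem 3.1 shows that $Y$ meets the image of $\mathcal G_\infty\mathcal K$ in $X$. As in §6.1, there is then $\lambda\in\mathbf G(\mathbb Q)$ such that $\lambda\iota\lambda^{-1}$ preserves $L$. This is an embedding of $\mathcal O$ into the self-adjoint elements of $\operatorname{End}_R(L)$. ∎
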